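\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\st}{\operatorname{st}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Dimension in Transseries from Model Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aschenbrenner, van den Dries, and van der Hoeven that dimension in the differential field $\T$ of transseries is definable in families and satisfies the fiber formula. It relies on model completeness, and uses neither quantifier elimination nor topology. We also give direct proofs that the nonempty definable sets of dimension $0$ are exactly the discrete ones, and exactly the co-analyzable ones.
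\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Transseries are formal series built from the real numbers and a positive infinite variable $x$ by means of field operations, exponentials, logarithms, and suitable infinite sums. They form an ordered differential field $\T$ with constant field $\R$. By \cite{ADH}, $\T$ is a \emph{closed $H$-field}, that is, a Liouville closed $\omega$-free newtonian $H$-field. Definable sets in such a field have a differential-algebraic dimension, recalled in Section~\ref{sec:prelim}. (Throughout, \emph{definable} allows parameters.) The main fact about this dimension is due to Aschenbrenner, van den Dries, and van der Hoeven \cite[Theorem~0.1 and Section~3]{Dim}:

\begin{theorem}\label{main}
Let $K$ be a closed $H$-field, for example $K=\T$, and let $S\subseteq K^m$ and $f\colon S\to K^n$ be definable. Then $\dim f(S)\le\dim S$. For $i=0,\dots,m$ the set $B(i):=\{y\in K^n:\dim f^{-1}(y)=i\}$ is definable, and
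$$\dim f^{-1}\big(B(i)\big)\ =\ i+\dim B(i).$$
\end{theorem}

\noindent
The proof in \cite{Dim} has three stages. It starts from the quantifier elimination of \cite{ADH}, which requires predicates for two special cuts $\Lambda$ and $\Omega$. Next, a topological criterion from \cite{vdD} is to be checked for this language, showing that $K$ is \emph{differentially bounded}; this check is described as tedious and is omitted there. The theorem then comes from the general theory of dimension functions in \cite{vdD}. Pynn-Coates' extension to tame pairs \cite{PC} likewise passes through quantifier reduction, topology, and that general theory.

The proof in Section~\ref{sec:main} needs none of these stages. By model completeness, taking the differential-algebraic closure of $K$ and some further elements inside an elementary extension of $K$ gives an elementary substructure. From this alone we deduce that for definable $X\subseteq K$,
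$$\dim X=1\ \Longleftrightarrow\ \text{every element of $K$ is a quotient of differences of elements of $X$.}$$
The right-hand side is a first-order condition on the parameters of $X$, and additivity of differential transcendence degree does the rest.

The other two sections treat the characterizations of dimension $0$ from \cite{Dim}, and are not needed for Theorem~\ref{main}. In Section~\ref{sec:discrete}, one application of the fiber formula shows that discrete definable sets have dimension $0$; in \cite{Dim} this takes a cardinality argument in the completion of a countable model. In Section~\ref{sec:coan} we get co-analyzability directly from \cite[Theorem~16.0.3]{ADH}.

\medskip\noindent
Both ingredients of Section~\ref{sec:main} have a history. That differential-algebraic closures inside closed $H$-fields are again closed is known; see \cite[Proposition~7.2.7]{MHF}. Difference quotients were used to obtain definability of dimension by Fornasiero \cite[Section~3]{F}, whose theory of existential matroids also considers closure operators with elementary substructures as closed sets, and by Johnson and Ye \cite[Lemmas~2.3 and~2.4]{JY} for geometric fields. Proposition~\ref{quot} adapts their argument. Our contribution is to combine the two so as to bypass any description of the definable sets. We prove both in the form we need, and take no result from \cite{Dim} or \cite{vdD}.

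\section{Preliminaries}\label{sec:prelim}

\subsection*{Closed $H$-fields}
Let $K$ be an ordered differential field with constant field $C=C_K$. Let $\mathcal O=\mathcal O_K$ be the convex hull of $C$ in $K$, a valuation ring with maximal ideal $\mathfrak o=\mathfrak o_K$. Put $a^\dagger:=a'/a$ for $a\ne0$. Then $K$ is an {\bf $H$-field} if $a'>0$ for all $a>C$, and $\mathcal O=C+\mathfrak o$. It is {\bf Liouville closed} if it is real closed and each of its elements is both a derivative and a logarithmic derivative. It has {\bf DIVP} if any differential polynomial $P\in K\{Y\}$ with opposite signs at two points of $K$ has a zero in $K$ between them. We quote two facts:
\begin{enumerate}
\item[(A)] An $H$-field is closed iff it is Liouville closed and has DIVP \cite[Theorem~2.7]{DIVP}.
\item[(B)] The theory of closed $H$-fields is model complete in the language of ordered differential rings with a symbol for the relation $a\in\mathcal Ob$ \cite[Section~16.2]{ADH}.
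\end{enumerate}
The reader may take (A) as the definition of \emph{closed}; at the end of Section~\ref{sec:main} we explain how to do without it. The ordering and the valuation ring of a closed $H$-field are definable in its underlying differential field, so they give no new definable sets.

\subsection*{Rank and dimension}
\emph{From now on $K$ is a closed $H$-field and $M$ is a $|K|^+$-saturated elementary extension of $K$.} For definable $S\subseteq K^n$ we let $S^*\subseteq M^n$ be the set defined in $M$ by the same formula. Tuples are finite, the prefix ``d'' abbreviates ``differentially'', and $\max\emptyset:=-\infty$.

For tuples $a,b$ in $M$, let $\rk(a|b)$ be the differential transcendence degree of $K\langle a,b\rangle$ over $K\langle b\rangle$; we write $\rk(a)$ if $b$ is empty. Set
$$\cl(b)\ :=\ \{y\in M:\ \text{$y$ is d-algebraic over $K\langle b\rangle$}\}.$$
By basic differential algebra \cite[Section~4.1]{ADH}, $\cl(b)$ is a differential subfield of $M$ that contains all elements of $M$ d-algebraic over it, $\rk(a|b)$ is the largest number of components of $a$ that are d-algebraically independent over $K\langle b\rangle$, and
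\begin{equation}\label{add}
\rk(a_1,a_2|b)\ =\ \rk(a_1|b)+\rk(a_2|b,a_1)\qquad\text{for tuples $a_1,a_2,b$.}
\end{equation}
Since $K\langle b\rangle\{Y_1,\dots,Y_n\}$ is an integral domain of cardinality $|K|$, saturation gives:
\begin{enumerate}
\item[($*$)] If $X\subseteq M^n$ is definable over $K\langle b\rangle$ and no nonzero differential polynomial over $K\langle b\rangle$ vanishes identically on $X$, then $\rk(a|b)=n$ for some $a\in X$.
\end{enumerate}

Let $S\subseteq K^n$. Call $P_1,\dots,P_d\in K\{Y_1,\dots,Y_n\}$ {\bf independent on $S$} if no nonzero differential polynomial over $K$ vanishes identically on the image of $S$ under $(P_1,\dots,P_d)$. As in \cite{Dim,vdD}, the {\bf dimension} $\dim S$ is the largest $d$ for which there are such $P_1,\dots,P_d$, with $\dim\emptyset=-\infty$. The following translation is standard.

\begin{lemma}\label{rank}
If $S\subseteq K^n$ is definable, then $\dim S=\max\{\rk(a):a\in S^*\}$.
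\end{lemma}

\begin{proof}
If $P_1,\dots,P_d$ are independent on $S$, then ($*$), applied to the image of $S^*$, gives $a\in S^*$ with $d=\rk\big(P_1(a),\dots,P_d(a)\big)\le\rk(a)$. Conversely, let $a\in S^*$ have components $a_{j_1},\dots,a_{j_d}$ that are d-algebraically independent over $K$. A differential polynomial over $K$ that vanishes on $S$ also vanishes at $a$, so $Y_{j_1},\dots,Y_{j_d}$ are independent on $S$.
\end{proof}

\section{Definability of Dimension}\label{sec:main}

\noindent
In the next two results $b$ is any tuple in $M$.

\begin{lemma}\label{elem}
$\cl(b)$ is a proper elementary substructure of $M$.
\end{lemma}

\begin{proof}
The field $E:=\cl(b)$ contains every zero in $M$ of every nonzero $P\in E\{Y\}$. In particular it contains $C_M$, so it is an $H$-field with $\mathcal O_E=\mathcal O_M\cap E$. For the same reason it inherits from $M$ the properties of being Liouville closed and having DIVP. Thus $E\preceq M$ by (A) and (B).

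Take $x\in K$ with $x'=1$. For $q\in\mathbb Q^{r+1}$ and $y=\sum_{j=0}^r q_jx^j$ we have $(y,y',\dots,y^{(r)})=Wq$, where $W$ is a fixed triangular matrix with diagonal $0!,\dots,r!$. Hence no nonzero differential polynomial of order $\le r$ vanishes at all these $y$. Now ($*$) with $X=M$ gives $E\ne M$.
\end{proof}

\noindent
For $X\subseteq M$ we set
$$Q(X)\ :=\ \left\{\frac{u-u_1}{v_1-v}:\ u,u_1,v,v_1\in X,\ v\ne v_1\right\}.$$

\begin{prop}\label{quot}
Let $X\subseteq M$ be definable over $K\langle b\rangle$. Then
$$X\not\subseteq\cl(b)\ \Longleftrightarrow\ Q(X)=M.$$
\end{prop}

\begin{proof}
If $X\subseteq\cl(b)$, then $Q(X)\subseteq\cl(b)\ne M$.

Suppose $X\not\subseteq\cl(b)$. Then no nonzero $P\in M\{Y\}$ vanishes identically on $X$: otherwise $\cl(b)\preceq M$ would provide such a $P$ with coefficients in $\cl(b)$, forcing $X\subseteq\cl(b)$. Let $t\in M$. Using ($*$) twice we get $u,v\in X$ with $\rk(u,v|b,t)=2$. Put $s:=u+tv$. Since $\cl(b,t,s)\preceq M$, there are $u_1,v_1\in X\cap\cl(b,t,s)$ with $s=u_1+tv_1$. Now
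$$\rk(u_1,v_1|b,t)\ \le\ \rk(s|b,t)\ \le\ 1,$$
so $(u_1,v_1)\ne(u,v)$. In view of $u+tv=u_1+tv_1$ this gives $v\ne v_1$ and $t=(u-u_1)/(v_1-v)\in Q(X)$.
\end{proof}

\noindent
For $Z\subseteq M^n\times M^m$, $b\in M^n$, and $i\in\N$ we put $Z(b):=\{a\in M^m:(b,a)\in Z\}$ and
$$D_i(Z)\ :=\ \{b\in M^n:\ \rk(a|b)\ge i\text{ for some }a\in Z(b)\}.$$

\begin{cor}\label{def}
If $Z$ is definable over $K$, then so is $D_i(Z)$.
\end{cor}

\begin{proof}
We have $\rk(a|b)\ge i$ iff some subtuple of $a$ of length $i$ has rank $i$ over $b$. Taking a finite union over coordinate projections $M^m\to M^i$ thus reduces us to the case $i=m$. This case goes by induction on $m$, being trivial for $m=0$. If $Z\subseteq M^n\times M^{m+1}$ is definable over $K$, then so is
$$Z_1\ :=\ \big\{(b,a)\in M^n\times M^m:\ Q\big(Z(b,a)\big)=M\big\},$$
and $D_{m+1}(Z)=D_m(Z_1)$ by Proposition~\ref{quot} and \eqref{add}.
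\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f^*\colon S^*\to M^n$ be defined by the same formula as $f$. If $a\in S^*$ and $b=f^*(a)$, then $b\in\cl(a)^n$ by Lemma~\ref{elem}, so \eqref{add} gives
\begin{equation}\label{fib}
\rk(a)\ =\ \rk(a|b)+\rk(b).
\end{equation}
Hence $\dim f(S)\le\dim S$ by Lemma~\ref{rank}. Next, let $Z:=\{(f^*(a),a):a\in S^*\}$. By Corollary~\ref{def} the set
$$B\ :=\ D_i(Z)\setminus D_{i+1}(Z)\ =\ \Big\{b\in M^n:\ \max_{a\in Z(b)}\rk(a|b)=i\Big\}$$
is definable over $K$. For $b\in K^n$ we have $Z(b)=f^{-1}(b)^*$ and $\rk(a|b)=\rk(a)$, so $B\cap K^n=B(i)$ by Lemma~\ref{rank}. As $K\preceq M$, it follows that $B(i)$ is definable in $K$ and $B(i)^*=B$. Finally, by Lemma~\ref{rank} and \eqref{fib},
\[
\dim f^{-1}\big(B(i)\big)\ =\ \max_{b\in B}\,\max_{a\in Z(b)}\big(\rk(a|b)+\rk(b)\big)\ =\ i+\dim B(i).\qedhere
\]
\end{proof}

\subsection*{A remark on DIVP}
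Fact (A) served only to show that the Liouville closed $H$-field $E=\cl(b)$ is closed. This also follows from \cite{ADH} alone, along the lines of \cite[Section~7.2]{MHF}. Put $\omega(z):=-2z'-z^2$. Every element of a closed $H$-field has the form $\omega(z)$, or the form $\omega(-g^{\dagger\dagger})+(g^\dagger)^2$ with $g\notin\mathcal O$, and Liouville closed $H$-fields with this property are $\omega$-free \cite[14.2.20, 11.8.33]{ADH}. The witnesses $z$ and $g$ are d-algebraic over the given element, so $E$ inherits the property from $M$ and is $\omega$-free. An $\omega$-free $H$-field has a closed d-algebraic $H$-field extension that embeds over it into each of its closed $H$-field extensions, namely its Newton-Liouville closure \cite[Section~14.5]{ADH}. For $E$ the image of such an embedding into $M$ can only be $E$. So $E$ is closed.

\section{Dimension $0$ and Discreteness}\label{sec:discrete}

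\noindent
We give $K$ the order topology and $K^n$ the product topology. The next lemma is well known (cf.\ \cite[Section~16.6]{ADH}); we derive it from the axioms.

\begin{lemma}\label{big}
If $y\in M$ and $y>K$, then $\rk(y)=1$.
\end{lemma}

\begin{proof}
Since $K\ne C$ and $\mathcal O=C+\mathfrak o$, we have $\mathcal O\ne K$. Take $u\in K$ with $u>C$; then $u>C_M$. Let $z\in M$, $z>K$. For positive $h\in K$ we have $z/h>C_M$, so $(z/h)'>0$, that is, $z^\dagger>h^\dagger$. As $K$ is Liouville closed, this gives $z^\dagger>K$. Also $u+1/z>C_M$, so $(u+1/z)'>0$, that is, $z^\dagger<u'z$. Applying this to $z^{1/k}$ in place of $z$ yields $z^\dagger<ku'z^{1/k}<z^{2/k}$ for all $k\ge1$. So $z$ exceeds all powers of $z^\dagger$.

Now set $y_0:=y$ and $y_{j+1}:=y_j^\dagger$. Each $y_j$ exceeds $K$ and all powers of $y_{j+1}$. Given two distinct monomials in the $y_j$, the lexicographically larger one divided by the other is therefore $>K$. Hence the $y_j$ are algebraically independent over $K$. Thus $K\langle y\rangle$ has infinite transcendence degree over $K$, and $y$ is not d-algebraic over $K$.
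\end{proof}

\noindent
The following is \cite[Proposition~4.1]{Dim}. The second half of our proof is a version of the generic neighborhood argument familiar from o-minimality.

\begin{prop}
A nonempty definable $S\subseteq K^n$ has dimension $0$ iff it is discrete.
\end{prop}

\begin{proof}
If $s\in S$ is not isolated in $S$, then saturation gives $a\in S^*$ and an index $j$ with $0<|a_j-s_j|<\varepsilon$ for all positive $\varepsilon\in K$. By Lemma~\ref{big} applied to $1/|a_j-s_j|$ we have $\rk(a)\ge1$, so $\dim S\ge1$.

Suppose $S$ is discrete. Let $U$ be the set of $(p,q)\in K^{2n}$ such that the open box $\prod_j(p_j,q_j)$ contains exactly one point of $S$, and let $f(p,q)$ be that point. For each $s\in S$ the fiber $f^{-1}(s)$ contains a product of $2n$ nonempty open intervals. Such an interval $I$ satisfies $Q(I^*)=M$, so by Proposition~\ref{quot} we can choose a point of rank $2n$ in $f^{-1}(s)^*$, one coordinate at a time. Thus $B(2n)=S$ for the definable map $f$, and Theorem~\ref{main} gives $2n\ge\dim U=2n+\dim S$.
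\end{proof}

\section{Dimension $0$ and Co-Analyzability}\label{sec:coan}

\noindent
We recall a notion of Herwig, Hrushovski, and Macpherson \cite{HHM}. A definable set $X\subseteq M^n$ is {\bf co-analyzable in $0$ steps} if it is finite. It is {\bf co-analyzable in $r+1$ steps} if $X=\bigcup_{c\in C_M}R(c)$ for some definable $R\subseteq C_M\times M^n$ whose sections $R(c)$ are all co-analyzable in $r$ steps. Taking $R=C_M\times X$ shows that the number of steps can always be increased. We call $X$ {\bf co-analyzable} if it is so in some number of steps, and a definable $S\subseteq K^n$ is {\bf co-analyzable} if $S^*$ is. We need the usual compactness property of this notion.

\begin{lemma}\label{union}
If $R\subseteq C_M\times M^n$ is definable and every section $R(c)$ is co-analyzable, then so is $\bigcup_cR(c)$.
\end{lemma}

\begin{proof}
Formulas in this proof have no parameters. We claim that for each $r$ and each formula $\varphi(y,v)$, the set of $b$ for which $\varphi(M,b)$ is co-analyzable in $r$ steps is a union of $\emptyset$-definable sets. Given the claim, saturation bounds the number of steps needed for the sections $R(c)$, and the lemma follows.

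The claim is clear for $r=0$. Assume it for $r$, and let $\varphi(M,b)=\bigcup_{c\in C_M}\psi(M,c,d)$ with every $\psi(M,c,d)$ co-analyzable in $r$ steps. By saturation there is a single formula $\theta(z,w)$, true of $(c,d)$ for all $c\in C_M$, that guarantees co-analyzability of $\psi(M,z,w)$ in $r$ steps. Consider the following first-order condition on $v$: for some $w$, $\theta(z,w)$ holds for all constants $z$, and $\varphi(M,v)=\bigcup_{z\in C_M}\psi(M,z,w)$. It holds for $b$ and guarantees co-analyzability of $\varphi(M,v)$ in $r+1$ steps.
\end{proof}

\noindent
Like \cite{Dim}, we now use \cite[Theorem~16.0.3]{ADH}:
\begin{enumerate}
\item[(C)] If $L$ is a d-algebraic $H$-field extension of a closed $H$-field $N$ with $C_L=C_N$, then $L=N$.
\end{enumerate}
The next result is \cite[Proposition~6.2]{Dim}, obtained there from (C) and an omitting types result in \cite{HHM}. We follow the idea of \cite{HHM}. But (C) does not require $L$ to be an elementary extension of $N$, so it is enough to realize a single type.

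\begin{prop}
A nonempty definable $S\subseteq K^n$ has dimension $0$ iff it is co-analyzable.
\end{prop}

\begin{proof}
Compute dimension for the moment in the closed $H$-field $M$, where $\dim C_M=0$. If $R\subseteq C_M\times M^n$ is definable with all sections of dimension $\le0$, then Theorem~\ref{main}, applied to the two projections, gives $\dim\bigcup_cR(c)\le\dim R\le0$. By induction, co-analyzable sets have dimension $\le0$. So if $S^*$ is co-analyzable, then on each of its $n$ coordinate projections some nonzero element of $M\{Y\}$ vanishes. As $K\preceq M$, these can be taken in $K\{Y\}$, and so $\dim S=0$ by Lemma~\ref{rank}.

Conversely, let $\dim S=0$. For $j=1,\dots,n$, take a nonzero $P_j\in K\{Y\}$ vanishing on the $j$th projection of $S$. Call a definable subset of $M^n$ \emph{large} if it is not co-analyzable, and suppose $S^*$ is large. If $X$ is large and $g\colon M^n\to C_M$ is definable, then $X\cap g^{-1}(c)$ is large for some $c\in C_M$, by Lemma~\ref{union}. Taking the union of a suitable countable chain we obtain a countable $N\preceq M$ that contains parameters defining $S^*$, the coefficients of the $P_j$, and such a $c$ for every pair $X,g$ as above that is definable over $N$.

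Let $g_0,g_1,\dots$ list the maps $M^n\to C_M$ definable over $N$. Starting with $X_0:=S^*$, choose $c_k\in C_N$ such that $X_{k+1}:=X_k\cap g_k^{-1}(c_k)$ is large. Saturation gives $a\in\bigcap_kX_k$. Then $a\notin N^n$: otherwise some $g_k$ would be the characteristic function of $\{a\}$, and $X_{k+1}=\{a\}$ would not be large. Since $P_j(a_j)=0$ for all $j$, the field $L:=N\langle a\rangle$ is a proper d-algebraic extension of $N$.

Define $\st\colon M\to C_M$ by $h-\st(h)\in\mathfrak o_M$ for $h\in\mathcal O_M$, and $\st(h):=0$ for $h\notin\mathcal O_M$. Every $h\in L$ is the value at $a$ of a map $M^n\to M$ definable over $N$, so $\st(h)=g_k(a)\in C_N$ for some $k$. It follows that $C_L=C_N$, and that $\mathcal O_M\cap L=C_N+(\mathfrak o_M\cap L)$ is the convex hull of $C_N$ in $L$. So $L$ is an $H$-field extension of $N$ with the same constants, contradicting (C).
\end{proof}

\end{document}
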